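\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Unique minimal binomial generation of monomial curves in $\mathbb{A}^n(\Bbbk)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric ideal, monomial curve, indispensable binomial, critical binomial, polynomial hierarchy.}

\begin{document}

\begin{abstract}
We study, for every $n$, when the ideal of a monomial curve in $\mathbb{A}^n(\Bbbk)$ has a unique minimal system of binomial generators. The criterion of Katsabekis and Ojeda for $n=4$ is extended to all $n$. It needs to be tested only on critical binomials if $n\le 5$, and this fails for every $n\ge 6$. Uniqueness is decidable in polynomial time for each fixed $n$, and is $\Pi_2^p$-complete when $n$ varies. Among the curves with exponents at most $T$, asymptotically $\kappa_nT^{n-1/(n-1)}$ fail to have a unique minimal system. For $n\ge4$, the failure is not detected by the critical ideal for asymptotically $\kappa_n'T^{n-2/(n-1)}$ of them. Both constants are positive.
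\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field, let $n\ge3$, and let $\A=(a_1,\dots,a_n)$ be a tuple of positive integers with greatest common divisor $1$. The ideal $I_\A\subset\Bbbk[x_1,\dots,x_n]$ of the associated monomial curve is the kernel of $x_i\mapsto t^{a_i}$. Let $c_i$ be the least positive integer with $c_ia_i\in\sum_{j\ne i}\N a_j$. The binomials $x_i^{c_i}-x^u\in I_\A$ with $u_i=0$ are called \emph{critical}, and they generate the \emph{critical ideal} $C_\A$. We call a binomial ideal \emph{uniquely generated} if, up to scalars, it has only one minimal system of binomial generators.

For $n=3$, the uniquely generated ideals $I_\A$ can be read off from Herzog's description \cite{He}. For $n=4$, Katsabekis and Ojeda \cite[Theorem 3.11]{KO} proved that $I_\A$ is uniquely generated if and only if $C_\A$ is and a certain residual set of binomials is empty. Minimal presentations for $n=4$ have also been studied by Bresinsky \cite{Br} and recently by Chomicz \cite{Ch}. For arbitrary $n$ there are tests that inspect all Betti degrees or a generating set \cite{CKT,CTV,GO,OV}, and Peeva and Sturmfels \cite{PS} showed that generation by binomials of full support is sufficient. To our knowledge, it was not known how far the role of the critical binomials extends beyond $n=4$, how hard the classification is, or how many exceptions there are. We answer these three questions in all dimensions.

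First, Theorem \ref{criterion} extends the criterion of \cite{KO} to every $n$. The residual obstruction comes only from minimal generators that omit at least two variables. For $n\le5$ these may be taken to be critical, and Corollary \ref{six} shows that the bound $5$ is sharp.

Second, Theorem \ref{hard} shows that unique generation is $\Pi_2^p$-complete. This holds even when $C_\A$ is uniquely generated and all minimal generators but one have full support. Hence, unless the polynomial hierarchy collapses, no efficiently checkable parametrization covers all $n$. For fixed $n$ the problem is polynomial, by a direct application of the work of Barvinok and Woods \cite{BW}. The closest hardness results we know concern Gr\"obner and Graver bases \cite{CO} and the Frobenius problem \cite{Mat}; we do not use them.

Third, Theorem \ref{count} gives the asymptotic formulas
\begin{align*}
\#\{\A\in[1,T]^n: I_\A\text{ is not uniquely generated}\}&\sim\kappa_nT^{n-\frac1{n-1}} &&(n\ge3),\\
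\#\{\A\in[1,T]^n: C_\A\text{ is uniquely generated, }I_\A\text{ is not}\}&\sim\kappa'_nT^{n-\frac2{n-1}} &&(n\ge4),
\end{align*}
with $\kappa_n,\kappa_n'>0$. Lattice-free simplices and the scale $T^{1/(n-1)}$ are familiar from work on Frobenius numbers \cite{Ka,Mar,Str}. The sets counted here correspond to null sets in the space of lattices, so equidistribution does not give their size. We do not evaluate the constants, and we do not give a list of parametric families for any fixed $n\ge4$.

The paper has four sections. Section 1 contains the criterion, whose proof is elementary. Section 2 constructs curves in which a single prescribed relation is the only possible source of non-uniqueness. This construction is used in Section 3 for the hardness theorem, and in Section 4 to show that the constants are positive.

\section{Generalities on fibers and a criterion in any dimension}

Put $\Lat=\{h\in\Z^n:\A\cdot h=0\}$. Inequalities between vectors are coordinatewise, and $u>v$ means strict inequality in every coordinate. We write $h=h^+-h^-$ as usual, $\one=(1,\dots,1)$, and $\|\cdot\|$ for the maximum norm.

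For $b\ge1$, the \emph{fiber} of $b$ is $F_b=\{u\in\N^n:\A\cdot u=b\}$. Let $G_b$ be the graph on $F_b$ in which two points are adjacent when their supports meet. If $G_b$ is disconnected, $b$ is a \emph{Betti degree} and $F_b$ is a \emph{Betti fiber}. We use two standard facts \cite{CKT,GO,OV}.
\begin{itemize}
\item For $u,v\in F_b$, the binomial $x^u-x^v$ belongs to some minimal system of binomial generators if and only if $u$ and $v$ lie in different components of $G_b$. It is then called a \emph{minimal generator}.
\item $I_\A$ is uniquely generated if and only if every Betti fiber has exactly two points.
\end{itemize}
A Betti fiber with at least three points will be called \emph{crowded}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $F_b$ is a crowded Betti fiber if and only if there is a partition $\{1,\dots,n\}=P\sqcup P'$ such that every point of $F_b$ is supported in $P$ or in $P'$, at least two in $P$ and at least one in $P'$.
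\item[(b)] A Betti fiber has no point $u>0$. In particular, if all $a_i\le T$, then every Betti degree is at most $T^2+nT$.
\item[(c)] The isolated points of Betti fibers that are supported on one variable are exactly the points $c_ie_i$. The ideal $C_\A$ is uniquely generated if and only if no fiber $F_{c_ia_i}$ is crowded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Different components involve disjoint sets of variables. Given a crowded fiber, let $P'$ be the set of variables of a smallest component. The converse is clear.

(b) A point $u>0$ is adjacent to all others. Every integer $\ge T^2$ lies in $\N\A$, so $F_b$ has such a point when $b>T^2+nT$.

(c) The point $c_ie_i$ is isolated by the minimality of $c_i$, and its fiber has another point. If $d<c_i$, then $de_i$ is alone in its fiber. If $d>c_i$, a critical binomial moves $de_i$ to an adjacent point. This proves the first assertion.

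No proper divisor of $x_i^{c_i}$ is a term of a binomial in $I_\A$. So every binomial generating set of $C_\A$ contains, up to a scalar, some $x_i^{c_i}-x^u$. If no $F_{c_ia_i}$ is crowded, these binomials are determined and generate $C_\A$. If $F_{c_ia_i}$ has a third point $u'$, we can replace $x_i^{c_i}-x^u$ by $x_i^{c_i}-x^{u'}$ and $x^{u'}-x^u$ and extract a different minimal system.
\end{proof}

\begin{lemma}\label{omit}
Let $F_b$ be a crowded Betti fiber and let $V$ be a smallest component of $G_b$. There are a point $u\in F_b\setminus V$ and a minimal generator $g=x^p-x^q$ with $p\le u$ and $u-p+q\notin V$. In particular, $g$ involves no variable occurring in $V$.
\end{lemma}

\begin{proof}
At least two points lie outside $V$. If all of them are isolated, take $g=x^u-x^{u'}$ for two of them. Otherwise two of them, $u$ and $u'$, share a variable $i$. Then $x^{u-e_i}-x^{u'-e_i}\in I_\A$, so $p\le u-e_i$ for some minimal generator $x^p-x^q$. The point $u-p+q$ is adjacent to $u$.
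\end{proof}

For a minimal generator $g$, let $\mathcal R(g)$ be the set of Betti degrees in
\[
(\deg_\A g+\N\A)\ \cap\sum_{j\notin\supp g}\N a_j .
\]

\begin{theorem}\label{criterion}
The ideal $I_\A$ is uniquely generated if and only if $C_\A$ is uniquely generated and $\mathcal R(g)=\varnothing$ for every minimal generator $g$ that omits at least two variables. If $n\le5$, it suffices to consider critical binomials $g$.
\end{theorem}

\begin{proof}
If $g=x^p-x^q$ and $b\in\mathcal R(g)$, then $F_b$ contains two points $p+w$ and $q+w$, and a third one supported outside $\supp g$. So $F_b$ is crowded. Together with Lemma \ref{basic}(c), this proves necessity.

Conversely, suppose that $C_\A$ is uniquely generated and that $F_b$ is crowded. Take $V,u,g$ from Lemma \ref{omit}. By Lemma \ref{basic}(c), $V$ involves at least two variables. Thus $g$ omits at least two variables and $b\in\mathcal R(g)$.

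If $n\le5$, then $g$ involves at most three variables, so one of its terms is a power $x_i^d$ with $d\ge c_i$. Exchanging $u$ and $u-p+q$ if necessary, we may assume that this term is $x^p$. If $d=c_i$, then $g$ is critical. If $d>c_i$, a critical binomial $f$ for $x_i$ moves $u$ to an adjacent point. Then $f$ involves no variable of $V$, and $b\in\mathcal R(f)$.
\end{proof}

For $n=4$ the relevant binomials are those of the form $x_i^{c_i}-x_j^{c_j}$, and the theorem is a reformulation of the criterion in \cite{KO}. For $n=5$ it shows, for instance, that if every critical binomial involves at least four variables, then $I_\A$ is uniquely generated exactly when $C_\A$ is.

\section{Curves with prescribed fibers}

We shall perturb a lattice so that it becomes generic except along one vector. Generic perturbations, and the control of fibers by sign patterns, go back to Scarf; see \cite{BS,PS}. The approximation of lattices by kernels of integer vectors appears in Schinzel \cite{Sc}. We need a version that preserves prescribed zeros and runs in polynomial time.

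Throughout this section $J$ is $\{n\}$ or $\{n-1,n\}$, and its complement $\bar J$ has at least two elements. We write $h_J$ and $h_{\bar J}$ for the restrictions of a vector $h$.

\subsection{Models}

\begin{definition}
A \textbf{model} is an integer $n\times r$ matrix $M$ of rank $r$, with first column $g$ and lattice $\Lambda=M\Z^r$, such that:
\begin{itemize}
\item $\omega M=0$ for some integer row vector $\omega>0$;
\item $g_J=0$;
\item for each $j\in J$ there is $y^j\in\Lambda$ whose entries other than the $j$-th are positive.
\end{itemize}
A vector $h\in\Lambda$ is a \textbf{candidate} if $h_{\bar J}\ge0$ and $(h-g)_{\bar J}\ge0$. It is \textbf{blocked} by $z\in\Lambda$ if $z>-h^-$. It is a \textbf{witness} if $h_{\bar J}>0$, $(h-g)_{\bar J}>0$, $h_J<0$, and every $z\in\Lambda$ with $z\ge-h^-$ lies in $\{0\}\cup(h+\Z g)$.
\end{definition}

A witness is an unblocked candidate. In statements about running time, $\omega$ and the $y^j$ are given with $M$.

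\begin{lemma}\label{extend}
One can add columns to a model, in polynomial time, to obtain a model of rank $n-1$ in which every old witness is a witness and every unblocked candidate is an old unblocked candidate.
\end{lemma}

\begin{proof}
Let $\rho=\max_j\|y^j\|$. In any extension, a vector $h$ with $h_j<-\rho$ for some $j\in J$ is blocked by $y^j$. So unblocked candidates lie in the bounded set $X=\{z\in\omega^\perp:z\ge-\rho\one\}$. So do the vectors $z$ to be tested for an old witness.

Complete the columns of $M$ by integer vectors to a basis of the real space $\omega^\perp$. Multiply the new columns by an integer so large that all points of $X$ have coordinates in $(-1,1)$ along them. By Cramer's rule, polynomially many digits suffice. The new lattice then meets $X$ only in points of $\Lambda$.
\end{proof}

\subsection{Perturbations}

\begin{proposition}\label{perturb}
For a model $M$ of rank $n-1$ one can compute, in polynomial time, positive integers $K$ and $1/\varepsilon$ with the following property. Let $M'$ be an integer $n\times(n-1)$ matrix with coprime maximal minors such that:
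\begin{enumerate}
\item[(P1)] for some real $N>0$, all entries of $M'/N-M$ have absolute value at most $\varepsilon$;
\item[(P2)] for $\zeta\in\Z^{n-1}$ with $0<\|\zeta\|\le K$, one has $(M'\zeta)_i=0$ if and only if $i\in J$ and $\zeta\in\Z e_1$.
\end{enumerate}
Let $g'$ be the first column of $M'$, and let $a_i$ be the absolute value of the minor omitting row $i$. Then $\Lat=M'\Z^{n-1}$, and the following hold.
\begin{enumerate}
\item[(a)] Every minimal generator of $I_\A$ other than $\pm(x^{g'^+}-x^{g'^-})$ has full support.
\item[(b)] If $M$ has a witness, then $I_\A$ is not uniquely generated.
\item[(c)] If all candidates are blocked, then $I_\A$ is uniquely generated.
\item[(d)] If $|J|=2$ and all unblocked candidates satisfy $h_J<0$, then $C_\A$ is uniquely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of constants.} For each $i$, some positive multiple of $\omega_i\one-(\sum_l\omega_l)e_i$ equals $M\zeta^i$ with $\zeta^i\in\Z^{n-1}$. All its entries but the $i$-th are positive. Put $\rho=1+\max_i\|M\zeta^i\|$.

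The maximal minors of $M$ are nonzero and, with alternating signs, proportional to $\omega$. Take $\varepsilon$ so small that, for each real $\tilde M$ within $\varepsilon$ of $M$, the minors keep their signs and change by a factor of at most $2$. Then $\tilde M$ has a positive left kernel vector comparable to $\omega$. By Cramer's rule there is $K_0\ge1$, independent of $\tilde M$, such that
\begin{equation}\label{bounded}
\tilde M\zeta\ge-\rho\one\quad\Longrightarrow\quad\|\zeta\|\le K_0 .
\end{equation}
Put $K=2K_0$ and decrease $\varepsilon$ so that $nK\varepsilon<1$. All these numbers have polynomially many digits. For integral $\zeta$ with $\|\zeta\|\le K$ we have $\|M'\zeta/N-M\zeta\|<1$. Consequently
\begin{equation}\label{signs}
\text{each nonzero entry of $M\zeta$ keeps its sign in $M'\zeta$.}
\end{equation}

The signs of the minors give $\A M'=0$, and their coprimality gives $\Lat=M'\Z^{n-1}$. If a point $w$ of a Betti fiber had $w_i\ge N\rho$, then $w+M'\zeta^i>0$, contrary to Lemma \ref{basic}(b). Hence, by \eqref{bounded}, any two points of a Betti fiber differ by some $M'\eta$ with $\|\eta\|\le K_0$.

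(a) By (P2), a minimal generator without full support has exponent vector $dg'$ for an integer $d$. If $|d|\ge2$, its two terms have a common neighbour in the fiber. So $d=\pm1$.

(b) Let $h=M\eta$ be a witness. It is not blocked by any $M\zeta^i$, so $h^-\le(\rho-1)\one$ and $\|\eta\|\le K_0$. Put $h'=M'\eta$ and $v=h'^-$, so that $v\le N\rho\one$. By \eqref{signs}, $v$ has support $J$, and its fiber also contains $h'^+$ and $h'^+-g'$.

Let $v+M'\zeta$ be any point of this fiber. Then $\|\zeta\|\le K_0$ by \eqref{bounded}. For each $i$, either $(M'\zeta)_i\ge0$ or $(M'(\zeta-\eta))_i\ge0$. By \eqref{signs} the same holds for $M$, that is, $M\zeta\ge-h^-$. So $\zeta=0$ or $\zeta\in\eta+\Z e_1$. Thus all points other than $v$ vanish on $J$, and the fiber is a crowded Betti fiber.

(c) Suppose that $F_b$ is crowded, with $P,P'$ as in Lemma \ref{basic}(a). Two points supported in $P$ have a difference that vanishes on $P'$. By (P2), $P'\subseteq J$ and the difference is a multiple of $g'$. By convexity, $F_b$ contains two points $u$ and $u-g'$ supported in $P$. Let $v\in F_b$ be any point supported in $P'$, and write $h'=u-v=M'\eta$. By \eqref{signs}, $h=M\eta$ is a candidate.

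Suppose that $h$ is blocked. Then it is blocked by some $M\zeta\ge-\rho\one$: take $\zeta=\zeta^i$ if $h_i^-\ge\rho$ for some $i$, and any blocking vector otherwise. For each $i$, either $(M\zeta)_i>0$ or $(M(\zeta-\eta))_i>0$. By \eqref{bounded} and \eqref{signs} the same holds for $M'$. Hence $v+M'\zeta>0$, contrary to Lemma \ref{basic}(b). So a crowded fiber yields an unblocked candidate.

(d) In the situation of (c) we now have $h_J<0$, so $\supp v=J=P'$. If $w\in F_b$ is supported in $P$, then $w-v$ is not a multiple of $g'$, so $\supp w=\bar J$ by (P2). Hence no point of a crowded fiber is supported on one variable, and Lemma \ref{basic}(c) applies.
\end{proof}

We use the following theorem of Iwaniec \cite{Iw}: for an absolute constant $c_0$ and every integer $D\ne0$, any $c_0\log^2(2|D|)$ consecutive integers include one coprime to $D$. The same then holds for consecutive terms of an arithmetic progression whose difference is coprime to $D$.

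\begin{lemma}\label{exists}
If $|J|=2$, a matrix $M'$ as in Proposition \ref{perturb} exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
Choose an integer $Q$ exceeding $2K+1$, $1/\varepsilon$, all $|M_{il}|$, and a sufficiently large constant times $n^{10}$. Put $N=2Q^n/\varepsilon$. Consider matrices $M'=NM+E$ with $E_{j1}=0$ for $j\in J$ and $Q^l\le E_{il}\le2Q^l$ for all other entries. They satisfy (P1).

They also satisfy (P2). By \eqref{signs} we need only consider the case $(M\zeta)_i=0$. There $(M'\zeta)_i=(E\zeta)_i$, and the last nonzero term of this sum dominates the others, because $Q^l>2K(Q+\dots+Q^{l-1})$.

It remains to make the maximal minors coprime. Start with the least allowed entries of $E$. Let $\Delta_l$ be the leading principal $l\times l$ minor of $M'$, with $\Delta_0=1$; note that $\Delta_1\ne0$. Suppose that $\Delta_l\neq0$ is coprime to $\Delta_{l-1}$.

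Let $\Delta_l'$ be the minor on rows $1,\dots,l-1,l+1$ and columns $1,\dots,l$. It is an affine function of $M'_{l+1,l}$ with slope $\Delta_{l-1}$. All minors are at most $Q^{O(n^2)}$ in absolute value. So increasing this entry by $O(n^4\log^2Q)$, which is less than $Q$, makes $\Delta'_l$ coprime to $\Delta_l$. The increment is found by trial. If $l=n-1$, we are done.

Otherwise, adjust $M'_{l,l+1}$ in the same way, so that the minor $\Delta_l''$ in the transposed position is coprime to $\Delta_l$. The Desnanot--Jacobi identity gives
\[
\Delta_{l+1}\Delta_{l-1}\equiv-\Delta_l'\Delta_l''\pmod{\Delta_l},
\]
so $\Delta_{l+1}$ is coprime to $\Delta_l$. If $\Delta_{l+1}=0$, add $1$ to $M'_{l+1,l+1}$. Now continue with $l+1$. Each entry changes at most once, and the entries $M'_{j1}$ with $j\in J$ never change, because $n\ge4$.
\end{proof}

\subsection{Two examples}

\begin{example}\label{ex1}
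Let $n\ge3$ and $J=\{n\}$. The columns $g=(1,\dots,1,-1,0)$ and $h=(2,\dots,2,-1)$ form a model, with $y^n=h$ and $\omega=(1,\dots,1,n-2,4n-8)$. If $sg+th\ge-h^-$, then $|s|\le2t\le2$. So $h$ is a witness.
\end{example}

\begin{example}\label{ex2}
Let $n=4$ and $J=\{3,4\}$. The columns
\[
g=(3,-3,0,0),\qquad y^3=(2,1,-2,1),\qquad y^4=(2,1,1,-2)
\]
form a model with $\omega=(1,1,3,3)$. Writing $t=i+j$, we have
\[
z=sg+iy^3+jy^4=(2t+3s,\ t-3s,\ t-3i,\ t-3j).
\]
The inequality $z\ge(0,0,-1,-1)$ forces $z=0$ or $i=j=1$. So $y^3+y^4=(4,2,-1,-1)$ is a witness.

A candidate $z$ satisfies $3-2t\le3s\le t$, hence $t\ge2$. Moreover $z_3+z_4=-t$ and $z_3\equiv t\pmod3$. If $z_3\ge0$, it follows that $z_4\le-3$, so $y^4$ blocks $z$. The case $z_4\ge0$ is symmetric. Thus all unblocked candidates satisfy $z_J<0$.

Inserting further copies of the first two rows gives a model with the same properties for every $n\ge4$.
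\end{example}

\begin{corollary}\label{six}
For every $n\ge6$ there is a tuple $\A$ such that $C_\A$ is uniquely generated and all critical binomials have full support, but $I_\A$ is not uniquely generated. So the last assertion of Theorem \ref{criterion} fails for every $n\ge6$.
\end{corollary}

\begin{proof}
In Example \ref{ex2}, use each of the first two rows at least twice. Apply Lemma \ref{extend}, Lemma \ref{exists} and Proposition \ref{perturb}. The vector $g'$ has at least two entries of each sign, so its binomial is not critical. Now use parts (a), (b) and (d).
\end{proof}

\section{The complexity of the classification}

In this section the $a_i$ are written in binary.

\begin{proposition}
For fixed $n$, one can count the crowded Betti fibers, and hence decide whether $I_\A$ is uniquely generated, in polynomial time.
\end{proposition}

\begin{proof}
Barvinok and Woods \cite[Theorems 1.7 and 2.6, Corollary 3.7]{BW} count, in polynomial time, any Boolean combination of a fixed number of integral linear images of sets of lattice points of rational polytopes of fixed dimension. By Lemma \ref{basic}(a) and (b), the degrees of crowded Betti fibers form such a combination. Indeed, for each partition we ask for:
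\begin{itemize}
\item two points $u,u'\in F_b$ supported in $P$, with $u_i\ge u_i'+1$ for some $i$;
\item a point of $F_b$ supported in $P'$;
\item no point $w\in F_b$ with $w_i,w_j\ge1$ for some $i\in P$ and $j\in P'$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{hard}
When $n$ is part of the input, deciding whether $I_\A$ is uniquely generated is $\Pi_2^p$-complete under polynomial-time many-one reductions. It remains hard for tuples such that $C_\A$ is uniquely generated and, up to sign, at most one minimal generator of $I_\A$ fails to have full support.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}(a) and (b), non-uniqueness says that there exist a partition and three points, of polynomial size, such that all points of their fiber satisfy an easily checked condition. So the problem lies in $\Pi_2^p$.

We reduce from the following $\Pi_2^p$-complete problem \cite{St,Wr}: given a formula $\psi(X,Y)$ in conjunctive normal form, decide whether for every $X\in\{0,1\}^m$ there is a $Y$ satisfying it. Append two new variables to $X$, and add the first and the negation of the second to every clause. This does not change the answer. So we may assume that $m\ge3$ and that $\psi(X,Y)$ holds whenever $X=0$ or $X=\one$.

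\emph{The model.} Let $\Pi$ be the polytope of points $p=(s,w,X,Y)$ with
\[
0\le s\le w\le1,\qquad 0\le X_i\le1,\qquad 0\le Y_i\le1-w,
\]
and, for each clause, $w+(\text{sum of its literals})\ge1$. Here a negated variable $Z$ is read as $1-Z$. The integer points of $\Pi$ are the points $(0,0,X,Y)$ with $\psi(X,Y)$ true, and the points $(s,1,X,0)$ with $s\in\{0,1\}$ and $X\in\{0,1\}^m$.

Write each inequality as $\ell(p,1)\ge0$, where $\ell(p,t)$ is an integral linear form. Put $D=2^m-1\ge7$ and
\[
\phi=\sum_i2^{i-1}X_i,\qquad\alpha_1=4\phi+w-2t,\qquad\alpha_2=4(Dt-\phi)+w-2t .
\]
The matrix $M$ has one row $2\ell+t$ for each inequality; these rows form $\bar J$. The two rows in $J$ are $-\alpha_1$ and $-\alpha_2$. The first column corresponds to $s$, so $g_J=0$.

Let $z$ be the image of a real vector $(p,t)$, and suppose that $z_{\bar J}\ge0$. The rows coming from $0\le X_1\le1$ give $t\ge0$. If $t=0$, then $p=0$ because $\Pi$ is bounded. The rows coming from $0\le s\le w$ give $w\ge-t$, whence
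\begin{equation}\label{height}
\alpha_1+\alpha_2=(4D-4)t+2w\ge(4D-6)t .
\end{equation}
So $M$ is injective and its real image contains no nonzero nonnegative vector. Linear programming duality therefore gives a vector $\omega$, computable in polynomial time.

For integral $p$ and $t=1$, parity shows that the conditions $z_{\bar J}\ge0$, $z_{\bar J}>0$ and $p\in\Pi$ are equivalent. The points with $t=1$ and $p=(0,0,0,0)$ or $p=(0,0,\one,0)$ have $(\alpha_1,\alpha_2)=(-2,4D-2)$ and $(4D-2,-2)$ respectively. They serve as $y^n$ and $y^{n-1}$. Thus $M$ is a model.

\emph{The candidates.} Let $h$ be a candidate, the image of $(p,t)$. If $t=0$, then both $h$ and $h-g$ would vanish, so $t\ge1$.

Suppose that $t\ge2$. If some $\alpha_i(h)$ exceeds $4D-2$, then $y^{n-1}$ or $y^n$ blocks $h$. Otherwise \eqref{height} shows that both $\alpha_i(h)$ are at least $4D-10>2D+1$. Then $h$ is blocked by the point with $t=1$, $p=(0,1,X,0)$ and $\phi=(D+1)/2$, which has $(\alpha_1,\alpha_2)=(2D+1,2D-3)$.

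The candidates with $t=1$ are exactly those with $p=(1,1,X,0)$, since both $p$ and $p-(1,0,0,0)$ must lie in $\Pi$. If $\psi(X,Y)$ holds for some $Y$, then the point with $t=1$ and $p=(0,0,X,Y)$ blocks $h$, because both of its $\alpha_i$ are smaller by $1$.

Suppose that no such $Y$ exists. Then $0<\phi(h)<D$, so $h_J<0$. Let $z\ne0$ be a lattice vector with $z\ge-h^-$. Then $z_{\bar J}\ge0$ and $\alpha_i(z)\le\alpha_i(h)$ for $i=1,2$. Since $\alpha_1(h)+\alpha_2(h)=4D-2$, inequality \eqref{height} forces $t(z)=1$. The two inequalities on the $\alpha_i$ now give $\phi(z)=\phi(h)$, so $z$ has the same $X$ as $h$. By our assumption on $X$, it follows that $z\in\{h,h-g\}$. Hence $h$ is a witness.

In summary, every unblocked candidate is a witness, and a witness exists exactly when $\psi(X,\cdot)$ is unsatisfiable for some $X$. Lemma \ref{extend}, Lemma \ref{exists} and Proposition \ref{perturb} now produce the required tuple $\A$ in polynomial time.
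\end{proof}

\begin{remark}
With an NP oracle, one can compute the $c_i$ and test $C_\A$ for unique generation in polynomial time. Unless the polynomial hierarchy collapses, no criterion of this complexity decides the question for $I_\A$ uniformly in $n$. The same applies to any parametrization of the uniquely generated ideals by data of polynomial size that can be verified in polynomial time.
\end{remark}

\section{The number of exceptional monomial curves}

Fix $n\ge3$ and $1\le k\le n-2$, and put $m=n-k$ and $R=T^{1/(n-1)}$. Implied constants may depend on $n$. Let $\mathcal E_k(T)$ be the set of $\A\in[1,T]^n$ for which some minimal generator of $I_\A$ omits at least $k$ variables. Call $\A\in[1,T]^n$ \emph{$H$-balanced} if all $a_i\ge T/H$ and $\Lat$ has a basis of vectors of norm at most $HR$.

We use Khinchine's flatness theorem (see \cite{KL}). It provides a constant $C=C(n)\ge1$ with the following property. If the interior of a convex body in $\R^{n-1}$ misses a translate of a lattice $\Gamma$, then some nonzero $\xi\in\Gamma^*$ varies by at most $C$ on the body.

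\begin{proposition}\label{upper}
We have $|\mathcal E_k(T)|\ll T^nR^{-k}$. Moreover,
\[
\lim_{H\to\infty}\ \limsup_{T\to\infty}\ T^{-n}R^{k}\,\#\{\A\in\mathcal E_k(T):\A\text{ is not $H$-balanced}\}=0 .
\]
\end{proposition}

\begin{proof}
By symmetry, we may assume that a minimal generator omits $x_{m+1},\dots,x_n$. Let $b_0$ be the minimum of $\max_ia_i|h_i|$ over the nonzero $h\in\Lat$ supported in $\{1,\dots,m\}$. It depends only on $a_1,\dots,a_m$. Let $B_0$ be the largest Betti degree, so that $b_0\le B_0$. Sort the tuples into classes according to powers of two $A_1,\dots,A_m$ and $b\le B$ with
\[
A_i\le a_i<2A_i,\qquad b\le b_0<2b,\qquad B\le B_0<2B .
\]

\emph{Step 1: small $b$.} Suppose that $b\le CT$, and let $h$ attain $b_0$. For each $i\le m$ there are $O(T\log T)$ possible pairs $(a_i,h_i)$. If $h_j\ne0$, the other $m-1$ pairs determine $a_jh_j$, which leaves $T^{o(1)}$ choices for $a_j$. So there are at most $T^{n-1+o(1)}$ such tuples. This is $o(T^nR^{-k})$ because $k\le n-2$. From now on $b>CT$.

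\emph{Step 2: there are $O(b^{m-1})$ choices of $(a_1,\dots,a_m)$.} This is clear if $\prod A_i\le b^{m-1}$. Otherwise, since all $A_l\le b$, we have $A_iA_j>b$ for $i\ne j$.

A vector $h$ attaining $b_0$ is primitive, and there are $O(\prod(b/A_i))$ choices for it. Fix $h$ and an index $j$ with $a_j|h_j|=b_0$. Then $|h_j|\asymp b/A_j$, so $|h_j|\ll A_i$ for $i\ne j$. The number $a_j$ is determined by the other $a_i$, and these satisfy $\sum_{i\ne j}a_ih_i\equiv0\pmod{h_j}$. As $h$ is primitive, this congruence has $|h_j|^{m-2}$ solutions modulo $h_j$. So it has
\[
\ll|h_j|^{-1}\prod_{i\ne j}A_i\ll b^{-1}\prod_iA_i
\]
solutions in the given ranges. Multiplying by the number of vectors $h$ proves the claim.

\emph{Step 3: given $a_1,\dots,a_m$, there are $O\big(b^{1-m}(T^2/B)^k\prod A_i\big)$ choices of the remaining $a_j$.} Put $q=a_1$ and
\[
\Gamma=\Big\{(u_2,\dots,u_n)\in\Z^{n-1}:\sum_{i\ge2}a_iu_i\equiv0\bmod q\Big\}.
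\]
Its dual is $\Gamma^*=\Z^{n-1}+\Z(a_2/q,\dots,a_n/q)$. The solutions of $\sum_{i\ge2}a_iu_i\equiv B_0\pmod q$ form a translate of $\Gamma$. By Lemma \ref{basic}(b), this translate misses the interior of the simplex with vertices $0$ and $(B_0/a_i)e_i$. So there is a nonzero $\xi\in\Gamma^*$ with
\[
|\xi_i|\le Ca_i/B\le\delta:=CT/B\qquad(2\le i\le n).
\]
Choose a residue $r$ modulo $q$ with $\xi_i\equiv ra_i/q\pmod1$ for all $i$, and put $d=q/\gcd(r,q)\le T$. Since $\xi$ is a nonzero vector of $d^{-1}\Z^{n-1}$, we have $\delta d\ge1$. For a fixed such $r$, each $a_j$ with $j>m$ therefore has at most $\lceil T/d\rceil(2\delta d+1)\le6\delta T$ possible values.

It remains to count the $r$ such that $ra_i/q$ is within $Ca_i/b$ of an integer for $2\le i\le m$. Put $V_i=1+\lfloor b/(8Cma_i)\rfloor$. The congruence $\sum_{i=2}^ma_iu_i\equiv0\pmod q$ has no nonzero solution with $|u_i|<V_i$, since such a solution would give $b_0<b$. By orthogonality,
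\[
\sum_{r\bmod q}\ \prod_{i=2}^m\Big|\sum_{u=0}^{V_i-1}\exp(2\pi\sqrt{-1}\,rua_i/q)\Big|^2=q\prod_{i=2}^mV_i .
\]
For each $r$ being counted, all the exponentials have argument of absolute value at most $\pi/8$, so $r$ contributes $\gg\prod V_i^2$. Hence the number of these $r$ is $\ll q/\prod V_i\ll b^{1-m}\prod_{i\le m}A_i$. This proves the claim.

\emph{Step 4: summation.} Put $\theta=\prod_{i\le m}(A_i/T)\le1$ and $\beta=TR\,\theta^{1/(n-1)}$. Combine Step 2 with either Step 3 or the trivial bound $T^k$. The size of a class is then
\begin{equation}\label{class}
\ll T^nR^{-k}\,\theta^{\frac{m-1}{n-1}}\min\big\{(b/\beta)^{m-1},(\beta/B)^k\big\}.
\end{equation}
The sum of the minimum over the powers of two $b\le B$ is $\ll\min\{B/\beta,(\beta/B)^{1/2}\}$. The remaining sums over $B$ and over the $A_i$ are convergent geometric sums. This proves the first assertion.

Given $\tau>0$, the same convergence provides $G\ge1$ such that the classes with $\theta<1/G$ or $B>G\beta$ contribute at most $\tau T^nR^{-k}$. Let $H\ge G$. Among the other tuples, those with $a_j<T/H$ for some $j>m$ number $O(G^{m-1}H^{-1}T^nR^{-k})$, by Step 2 summed over $b\le G\beta$ and over the $A_i$. This is at most $\tau T^nR^{-k}$ for large $H$.

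For the remaining tuples, all $a_i\ge T/H$ and $B_0\le2GTR$. The exponent vectors of the minimal generators span $\Lat$ and have norm at most $2GHR$. Hence $\Lat$ has a basis of norm $O(GHR)$, and these tuples are $O(GH)$-balanced.
\end{proof}

For $k=1$, the proposition shows that all but $O(T^{n-1/(n-1)})$ of the ideals $I_\A$ are generic in the sense of \cite{PS}.

We also need Ekedahl's sieve \cite{Ek}; see \cite[Section 3]{Bh}. Let $Y\subset\mathbb A^d_\Z$ be a closed subscheme of codimension at least two, and let $U\subset\R^d$ be bounded with boundary of measure zero. Then the number of points of $RU\cap\Z^d$ that reduce into $Y(\mathbb F_p)$ for no prime $p$ is
\[
\Big(\operatorname{vol}(U)\prod_p\big(1-p^{-d}|Y(\mathbb F_p)|\big)+o(1)\Big)R^d\qquad(R\to\infty).
\]

\begin{theorem}\label{count}
Consider the tuples $\A\in[1,T]^n$ with greatest common divisor $1$, and let $T\to\infty$.
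\begin{enumerate}
\item[(1)] For $n\ge3$, the number of them for which $I_\A$ is not uniquely generated is $(\kappa_n+o(1))T^{n-1/(n-1)}$, with $0<\kappa_n<\infty$.
\item[(2)] For $n\ge4$, the number of them for which $C_\A$ is uniquely generated but $I_\A$ is not is $(\kappa'_n+o(1))T^{n-2/(n-1)}$, with $0<\kappa'_n<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\in\{1,2\}$ be the number of the assertion, and call the tuples counted there \emph{exceptional}. They lie in $\mathcal E_k(T)$, by Lemma \ref{omit} for $k=1$ and by Theorem \ref{criterion} for $k=2$. We show that, for fixed $H$, the number of $H$-balanced exceptional tuples is $(\kappa(H)+o(1))T^nR^{-k}$, and that $\kappa(H)>0$ for large $H$. Since $\kappa(H)$ is nondecreasing, Proposition \ref{upper} then gives the theorem with constant $\lim_H\kappa(H)$.

Let $\Omega$ be the compact set of real $n\times(n-1)$ matrices with entries in $[-H,H]$ whose maximal minors, taken with alternating signs, lie in $[1/H,1]$. The $H$-balanced tuples are exactly the tuples of signed minors of the integer matrices $M\in R\Omega$ with coprime maximal minors. Two such matrices give the same tuple when they differ by right multiplication by an element of $\mathrm{SL}_{n-1}(\Z)$. By compactness, only finitely many elements of this group can occur.

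\emph{Being exceptional depends on finitely many signs.} For each matrix in $\Omega$ and each $i$, some integer combination of the columns has all entries but the $i$-th positive. By compactness, finitely many coefficient vectors suffice for all of $\Omega$. As in Proposition \ref{perturb}, it follows that the points of Betti fibers have norm $O_H(R)$. So every Betti fiber is the fiber of $(M\eta)^-$ for some integral $\eta$ with $\|\eta\|=O_H(1)$.

For any such $\eta$, the points of the fiber of $(M\eta)^-$ have the form $(M\eta)^-+M\zeta$ with $\|\zeta\|=O_H(1)$. The $i$-th entry of this vector is $\max\{(M\zeta)_i,(M(\zeta-\eta))_i\}$. Thus the Betti fibers and the supports of their points are determined by the signs of finitely many linear forms $(M\zeta)_i$. By Lemma \ref{basic}(c), these data determine whether the tuple is exceptional.

\emph{Counting.} Divide $\Omega$ into finitely many semialgebraic pieces $U$. On each piece we require these signs to be constant, as well as the number $\nu_U$ of $\gamma\in\mathrm{SL}_{n-1}(\Z)$ with $M\gamma\in\Omega$. The required count is
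\[
\sum_U\nu_U^{-1}\,\#\{M\in RU:\ M\text{ is integral with coprime maximal minors}\},
\]
summed over the pieces whose signs are those of an exceptional tuple.

Each such piece lies in a subspace $W=\{M:(M\eta)_j=0\text{ for }j\in J\}$, with $\eta$ primitive and $|J|=k$. After a unimodular change of columns we may take $\eta=e_1$. The space $W$ has dimension $n(n-1)-k$. Its matrices of rank less than $n-1$ form a subscheme of codimension two: either the first column vanishes, which imposes $m\ge2$ conditions, or the induced $(n-1)\times(n-2)$ matrix drops rank. Choosing the columns one at a time shows that the proportion of matrices of full rank over $\mathbb F_p$ is
\[
(1-p^{-m})\prod_{i=2}^{n-1}(1-p^{-i}).
\]
The product $\sigma$ of these numbers over all primes is positive. By Ekedahl's sieve, the piece $U$ contributes
\[
\big(\sigma\,\nu_U^{-1}\operatorname{vol}_W(U)+o(1)\big)R^{n(n-1)-k},
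\]
and $R^{n(n-1)-k}=T^nR^{-k}$. This proves that $\kappa(H)$ exists.

\emph{Positivity.} Take the model of Example \ref{ex1} if $k=1$, and that of Example \ref{ex2} if $k=2$. Extend it by Lemma \ref{extend}. Changing the sign of the last column if necessary, we may assume that its signed minors are positive.

Let $W$ be the space of matrices whose first column vanishes on $J$. Conditions (P1) and (P2) hold on a nonempty open cone in $W$ from which finitely many hyperplanes have been removed. For large $H$, this set meets $\Omega$ in a set of positive volume in $W$. By Proposition \ref{perturb}(b) and (d), every integer matrix in the set with coprime maximal minors gives an exceptional tuple. By the sieve, $R\Omega$ contains $\gg T^nR^{-k}$ of these matrices, and each tuple arises from $O_H(1)$ of them. Hence $\kappa(H)>0$.
\end{proof}

\end{document}
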